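# Hardcore bosons on a Su-Schrieffer-Heeger ladder: A Mott gap at arbitrarily weak repulsion and the end of the topological transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study hardcore bosons on a two-leg Su-Schrieffer-Heeger (SSH) ladder with rung hopping, rung repulsion $V$ and a checkerboard potential. For uniform dimerization of any strength, we prove that every $V>0$ produces a topologically trivial Mott insulator. The lower bound on its charge gap is independent of the rung hopping and the potential. The same holds for weak staggered dimerization. Thus an arbitrarily weak repulsion removes the topological transition and the charge pump of a sufficiently weakly staggered ladder, at all rung hoppings at once. We also prove that an interaction-induced topological transition occurs at every nonzero staggered dimerization. The proof uses a hidden SU(2) symmetry to bound the twist amplitude from below, and involves no expansion in $V$ or in the rung hopping.

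## I. Introduction

Dimerized hopping is the simplest source of topology in one dimension, and the SSH chain [1] is now built in many laboratories. On one chain, hardcore bosons are equivalent to free fermions. On a ladder they can pass one another, and what is known about their phases comes mostly from numerics and bosonization.

Padhan, Mondal, Vishveshwara and Mishra [2] simulated this ladder at one strong dimerization, $\alpha/t=2/3$. They found no charge-gap closing for uniform dimerization at $V=0$. For staggered dimerization they found a topological transition, which repulsion moves to smaller rung hopping and which supports a Thouless pump. Parida *et al.* [3] varied the dimerization at $V=0$. In their numerics the bosonic critical rung hopping shrinks as the dimerization weakens, unlike the fermionic one. Bosonization describes the competition between repulsion and staggered dimerization for fermions [4,5]. It also predicts that the undimerized bosonic ladder has an exponentially small gap at weak coupling [6].

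The gap proofs known to us for related lattice models need a large parameter, such as a staggered potential [7], a repulsion [8] or a rung exchange [9]. An exception is the integrable Hubbard chain [10], which is the undimerized ladder without rung hopping or potential.

In this paper we prove a charge gap and determine the topological character for arbitrarily weak repulsion and arbitrary rung hopping. We show that the transition of Ref. [2] exists at every staggered dimerization. We also show that it disappears above an interaction strength that tends to zero with the dimerization.

Several ingredients are borrowed. The hidden SU(2) symmetry is due to Kitazawa, Hijii and Nomura [11]. We combine it with Kramers positivity [12], Lieb's spin reflection positivity [13], a variational stiffness of Kipnis-Varadhan type [14], chessboard estimates [15] and Agmon weights [16]. The general route, in which a non-abelian symmetry controls the stiffness across scales and a Peierls argument gives the mass, parallels recent proofs for classical O($n$) models [17]. The steps specific to our problem are Lemmas 3 and 4 and the stiffness contraction that follows them.

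Section II defines the model and states the theorem. Section III establishes positivity. Section IV derives energy inequalities for the two dimerization patterns. Section V converts them into gaps and discusses pumping, and Sec. VI concludes.

## II. Model and approach

On $L$ rungs, let $Q_j=n_{aj}+n_{bj}-1$, $Q=\sum_jQ_j$, and

$$
\begin{aligned}
H=&-\sum_j\big(t^a_j\,a_j^\dagger a_{j+1}+t^b_j\,b_j^\dagger b_{j+1}+t_p\,a_j^\dagger b_j+\text{H.c.}\big)\\
&+\Delta\sum_j(-1)^j(n_{aj}-n_{bj})+\frac V2\sum_jQ_j^2 .
\end{aligned}\tag{1}
$$

Here $t_j^{a,b}=1-(-1)^j\alpha_{a,b}$, $|\alpha_{a,b}|\le1$ and $t_p\ge0$. Since $2n_{aj}n_{bj}=Q_j^2+Q_j$, this is the pumping Hamiltonian of Ref. [2] at chemical potential $V/2$. The dimerization is *uniform* if $\alpha_a=\alpha_b$ and *staggered* if $\alpha_a=-\alpha_b=\alpha$. We write $E(H)$ for the lowest eigenvalue and $E_Q$ for the lowest one at charge $Q$.

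We detect topology with twist operators [18,19]. Define integer heights by $h_j-h_{j-1}=Q_j$. Fix a smooth nonincreasing function $\varphi$ with $\varphi=1$ on $(-\infty,\frac14]$ and $\varphi(1-u)=1-\varphi(u)$. Put

$$
\bar h^\ell_j=\sum_kw^\ell_k\,h_{j+k},\qquad
w^\ell_k=\varphi\Big(\frac{k-1/2}{\ell}\Big)-\varphi\Big(\frac{k+1/2}{\ell}\Big).
$$

The weights are nonnegative and sum to one. Hence

$$
e^{2\pi i\bar h^\ell_j}=\exp\Big[2\pi i\sum_{k=1}^{\ell}\varphi\Big(\frac{k-1/2}{\ell}\Big)Q_{j+k}\Big]
$$

is a local twist. For a block length $M=K\ell$, define block heights and longer twists by

$$
B_x=\frac1K\sum_{i=0}^{K-1}\bar h^\ell_{xM+i\ell},\qquad
U_n=\exp\Big[\frac{2\pi i}{n}\sum_{x=1}^nB_x\Big].
$$

We call a parameter region a *Mott insulator of type $\pm$* if there are $\ell$, $M$ and $E_g>0$, common to the whole region, with two properties.

1. On all rings whose length is a sufficiently large multiple of $4M$, we have $E_Q-E_0\ge E_g$ for every $Q\ne0$.
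2. Every infinite-volume limit of these ground states has $\pm\operatorname{Re}\langle U_n\rangle\ge\frac12$ for all $n\ge1$.

Property 1 bounds the charge gap $\mu_+-\mu_-$ of Ref. [2] below by $2E_g$. Type $+$ is the sign of the rung-Mott insulator, and type $-$ is that of the topological bond order phase.

**Theorem.**

**(a)** *For every $V_0>0$ there is $\varepsilon>0$ such that the region*
$$V\ge V_0,\qquad|\alpha_a-\alpha_b|\le\varepsilon,\qquad t_p\ge0,\qquad\Delta\in\mathbb R$$
*is a Mott insulator of type $+$.*

**(b)** *There is $V_1<\infty$ such that the region $V\ge V_1$, with all other parameters arbitrary, is of type $+$.*

**(c)** *For every $\alpha\ne0$ there is $\varepsilon'>0$ such that the staggered ladder with $|V|,t_p,|\Delta|\le\varepsilon'$ is of type $-$.*

Part (a) is the main result. Below, $C$ denotes constants that never depend on $L$, $t_p$, $\Delta$ or the dimerization.

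## III. Hidden symmetry and positivity

In this section and Sec. IV A the ladder is open, $t^a_j=t^b_j=t_j$, and $V\ge V_0$.

Let $|X,Y\rangle$ have leg-$a$ particles on $X$ and leg-$b$ holes on $Y$. Identify it with the fermion state $(-1)^{|X|(|X|-1)/2}c^\dagger_{X\uparrow}c^\dagger_{Y\downarrow}|0\rangle$, with both products in increasing order. Then

$$
\begin{aligned}
H=&-\sum_{j,s}t_j(c^\dagger_{js}c_{j+1,s}+\text{H.c.})-t_p\sum_jP_j(c^\dagger_{j\uparrow}c^\dagger_{j\downarrow}+\text{H.c.})\\
&+\Delta\sum_j(-1)^j(n_j-1)+\frac V2\sum_jQ_j^2 ,
\end{aligned}
$$

where $P_j=(-1)^{\sum_{k<j}n_k}$. The operators $\sigma^\nu_j=c_j^\dagger\sigma^\nu c_j$, $\nu=x,y,z$, satisfy $\sigma_j^z=Q_j$ and $(\sigma^\nu_j)^2=Q_j^2$.

Let $\Gamma(g)$ be the second quantization of a one-particle matrix $g$. Site-dependent SU(2) rotations commute with every term except the leg hopping. Constant rotations commute with $H$.

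Let $\theta(u_\uparrow,u_\downarrow)=(-\bar u_\downarrow,\bar u_\uparrow)$, and let $\mathcal C$ be the closed convex cone generated by the vectors

$$\prod_{i=1}^m c^\dagger(u_i)\,c^\dagger(\theta u_i)\,|0\rangle ,\qquad m\ge0 .$$

Inner products within $\mathcal C$ are nonnegative. Indeed, two generators with equal $m$ have a Gram matrix that commutes with an antiunitary of square $-1$, so its determinant is nonnegative [12].

The cone is preserved by $c^\dagger_{j\uparrow}c^\dagger_{j\downarrow}$ and by $\Gamma(g)$ whenever $g\theta=\theta g$. The latter class includes $P_j$, local SU(2) rotations, and real exponentials of the hopping and potential terms. It is also preserved by $c_{j\downarrow}c_{j\uparrow}$. To see this, suppose $u_1(j)\neq0$, and subtract multiples of $u_1$ and $\theta u_1$ so that all other orbitals vanish at $j$. The operator then removes the first pair with coefficient $|u_1(j)|^2$.

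Set $v=V_0/8$. Let $W$ be a real quadratic form in the $Q_j$ with $W\le v\sum_jQ_j^2$ as quadratic forms. Put $H'=H-W-E(H-W)\ge0$, and split

$$H'=H_1+v\sum_{j,\nu}(\sigma^\nu_j)^2 .$$

The interaction left in $H_1$ is a nonnegative quadratic form. Its exponential is therefore a Gaussian average of rotations $e^{i\sum_j\zeta_jQ_j}$. By the Trotter formula, $e^{-\tau H_1}$ and $e^{-\tau H'}$ preserve $\mathcal C$.

Following Lieb [13], regard a wavefunction as a matrix indexed by $(X,Y)$. Each Trotter factor of $e^{-\tau H'}$ is then a positive combination of maps $\mathsf M\mapsto\mathsf L\mathsf M\mathsf L^\dagger$. By the Perron-Frobenius theorem for cones, some ground state is positive semidefinite. It therefore overlaps $\sum_X|X,X\rangle\in\mathcal C$.

Let $\psi$ be the normalized projection of this sum onto the ground space. Then $\psi\in\mathcal C$. It has nonnegative amplitudes and $Q=0$, and it is invariant under $X\leftrightarrow Y$, which reverses all $Q_j$.

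The state $\psi$ defines a stationary reversible Markov process $\omega_\tau$ on configurations. Its law is $\psi^2$ and its jump rates are $-H'(\omega,\omega')\psi(\omega')/\psi(\omega)$. We write $\mathbb E$ for its expectation.

For a real field $A_j^\nu(\tau)$ on a finite time interval, let

$$\mathcal K(A)=\mathcal T\exp\Big[-\int\Big(H'-i\sum_{j,\nu}A^\nu_j\sigma^\nu_j\Big)d\tau\Big],\qquad\|\mathcal K(A)\|\le1 .$$

Define $\mathcal K_1$ in the same way from $H_1$. Then $\mathcal K(A)=\mathbb E_\xi\,\mathcal K_1(A+\xi)$, where $\xi$ is white noise of variance $2v$, and $\mathcal K_1$ preserves $\mathcal C$. All formulas involving $\xi$ are read at finite Trotter number and then passed to the limit.

**Lemma 1.**

*(i) For $\chi,\chi'\in\mathcal C$, the function $\mathcal F(A)=\langle\chi',\mathcal K(A)\chi\rangle$ is nonnegative and satisfies*

$$\mathcal F(A)^2\le e^{\|A\|_2^2/2v}\,\mathcal F(0)\,\mathcal F(2A).\tag{2}$$

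*(ii) For real step functions $A$ supported at negative times, set*
$$Q(A)=\sum_j\int A_jQ_j\,d\tau,\qquad\zeta(A)=\frac1{2v}\sum_j\int A_j\xi^z_j\,d\tau .$$
*Given a polynomial $p$ in the variables $Q(A)$, let $\hat p$ be the Wick-ordered polynomial obtained by substituting $-i\zeta(A)$ for $Q(A)$. Then*

$$\mathbb E_\xi[\hat p\,\mathcal K_1(\xi)]\psi=\psi\;\mathbb E[p\mid\omega_0].\tag{3}$$

*If $\hat p\ge0$, this vector lies in $\mathcal C$, and in particular $\mathbb Ep\ge0$.*

*Proof.* Shifting the Gaussian variable shows that $e^{\|A\|_2^2/4v}\mathcal F(A)$ is the Laplace transform of a positive measure. The Cauchy-Schwarz inequality gives (2). The same shift gives

$$\mathbb E_\xi[\,{:}e^{\zeta(A)}{:}\;\mathcal K_1(\xi)]\psi=\psi\,\mathbb E[e^{iQ(A)}\mid\omega_0].$$

Differentiating in $A$ gives (3). ∎

Taking $\hat p=\zeta(A)^2$ gives a bound of Kubo-Kishi type [20],

$$\mathbb E\,Q(A)^2\le\|A\|_2^2/2v .\tag{4}$$

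## IV. Many-body phases

### A. Uniform dimerization

Let $f$ be smooth and supported in $[\frac14,\frac74]$. For each window $(i\ell,(i+2)\ell]$ in the ladder, put

$$Q_i[f]=\sum_kf\Big(\frac{k-i\ell-1/2}{\ell}\Big)Q_k .$$

**Proposition 2.** *There are $\lambda>0$ and a function $\kappa(\ell)\to0$, depending only on $V_0$ and $f$, such that*

$$H-E(H)\ge\frac\lambda\ell\Big(\sum_iQ_i[f]^2-\kappa(\ell)\frac L\ell\Big).\tag{5}$$

Choose $W=(\lambda/\ell)\sum_iQ_i[f]^2$ with $\lambda=v/(4\|f\|_\infty^2)$. The Cauchy-Schwarz inequality gives $W\le v\sum_jQ_j^2$, so Sec. III applies. Moreover, $E(H-W)\ge E(H)-\langle\psi,W\psi\rangle$. It therefore suffices to prove

$$\operatorname{avg}_i\ \mathbb E\,Q_i[f]^2\to0\tag{6}$$

along every sequence of ladders with $\ell\to\infty$. We may pass to subsequences.

#### 1. Preliminary bounds

Call a jump along a leg a *hop*. A hop across bond $j$ changes $h_j$ by $\pm1$ and fixes all other heights. The remaining jumps change no $Q_j$.

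The hopping operator $k_j$ of a bond has norm at most 4. Hence the hop rate $k_j\psi/\psi$ has $L^2$ norm at most 4. The joint density of $n$ hops is a matrix element of $n$ such operators separated by contractions, so it is at most $4^n$.

For a function $G$ of the $Q_j$, let $\delta_mG$ be its change under the hop $m$. The spectral theorem gives

$$\mathbb E\,(G(\tau)-G(0))^2\le|\tau|\,\mathcal D(G),\qquad\mathcal D(G)=\mathbb E\sum_{m:\,\tau_m\in[0,1]}(\delta_mG)^2 .\tag{7}$$

Compare $Q_i[f]$ with its average over a time $T$. For any splitting $Q_i[f]=G+G'$, Eqs. (4) and (7) give

$$\|Q_i[f]\|_2\le C\sqrt{\ell/T}+\sqrt{T\mathcal D(G)}+2\|G'\|_2 .\tag{8}$$

The choice $G'=0$, $T=\ell$ shows that $\|Q_i[f]\|_2\le C$.

#### 2. A lower bound on the twist

The twist is $\Gamma(g)$ for the loop $g(u)=e^{2\pi i\varphi(u)\sigma^z}$. This loop is contractible in SU(2). Slice a smooth contraction into steps close to the identity, and write each step as a product of rotations about the three axes. This gives a fixed factorization

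$$g(u)=\prod_{s=1}^{s_0}e^{if_s(u)\sigma^{\nu_s}},\tag{9}$$

with smooth $f_s$ supported in $[\frac14,\frac34]$.

**Lemma 3.** *There is $c\in(0,1)$, depending only on $V_0$, with the following property. Let $U=e^{2\pi i\bar h^r_j}$ for any $r$, and let $\chi\in\mathcal C$ be real with $Q=0$. Then*

$$\operatorname{Re}\langle\chi,U\chi\rangle\ge c\|\chi\|^2-Cr\,\mathcal E(\chi),$$

*where*

$$\mathcal E(\chi)=\langle\chi,H'\chi\rangle+\sup_{\Gamma}|\langle\chi,(\Gamma^\dagger W\Gamma-W)\chi\rangle|$$

*and the supremum is over rotations of the $r$ twisted sites.*

*Proof.* Normalize $\chi$. We may assume that $r\mathcal E$ is below a small fixed constant, since otherwise the claim holds by enlarging $C$.

For $0\le\tau\le T$, define $g_\tau$ by replacing each $f_s$ in (9) with $\tau f_s/T$, and sample it on the $r$ sites. Define $A$ by $iA\cdot\sigma=\dot g_\tau g_\tau^{-1}$. Then $\|A\|_2^2\le Cr/T$. Furthermore, $\mathcal K(A)\chi=Uy(T)$, where

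$$\dot y=-H_\tau y,\qquad y(0)=\chi,\qquad H_\tau=\Gamma(g_\tau)^\dagger H'\Gamma(g_\tau)\ge0 .$$

Neighboring rotations differ by $O(1/r)$. The first-order change in the hopping is a sum of spin currents. The $x$ and $y$ currents have zero expectation because they change $Q$. The $z$ current has zero expectation because $\chi$ is real. The second-order terms total $O(1/r)$. Thus $\langle\chi,H_\tau\chi\rangle\le C_1/r$.

Positivity of $H_\tau$ gives

$$\frac d{d\tau}\|y-\chi\|^2=-2\operatorname{Re}\langle y-\chi,H_\tau y\rangle\le\tfrac12\langle\chi,H_\tau\chi\rangle .$$

For $T=r/2C_1$ we obtain $\|y(T)-\chi\|\le\frac12$.

Apply (2) with $\chi'=U\chi\in\mathcal C$. We have $\mathcal F(A)\ge\frac12$, $\mathcal F(2A)\le1$ and $\|A\|_2^2\le C$. Therefore

$$\langle U\chi,e^{-TH'}\chi\rangle\ge\tfrac14e^{-C/2v}=:2c .$$

Finally, $\|(1-e^{-TH'})\chi\|^2\le T\mathcal E\le c^2$ by the initial assumption. ∎

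#### 3. The limiting process

Choose a window uniformly, and choose the origin uniformly inside it. The bounds on hop densities make the resulting laws of the process $Q_j(\tau)$ tight as $\ell\to\infty$. Let $\mathbb P$ be a subsequential limit.

It is stationary in space and time and invariant under $Q_j\to-Q_j$. The same density bounds exclude simultaneous hops and ensure that expectations of local sums over hops converge. Let $\mathcal I$ be the $\sigma$-field invariant under integer space-time shifts. "Even" and "odd" refer to charge reversal.

The limit could be a mixture of phases, so we need the twist bound in each of them separately.

**Lemma 4.** *Under $\mathbb P$:*

*(i) Spatial averages of odd $L^2$ variables tend to zero in $L^2$.*

*(ii) If $y\ge0$ is even and in $L^2$, and $Y=\mathbb E[y\mid\mathcal I]$, then for every $r$,*

$$\mathbb E[Y\cos2\pi\bar h_0^r]\ge c\,\mathbb EY .$$

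*Proof.* Polynomials in the bounded variables $Q(A)$ are dense in $L^2(\mathbb P)$, and can be chosen with the same parity as the variable they approximate.

Let $p$ be such a real polynomial, and let $p_R$ be its average over $R$ spatial translates. The map $p\mapsto\hat p$ is multiplicative on factors with disjoint supports. In a product of a fixed number of translates, supports overlap for a fraction $O(1/R)$ of the choices. So for any polynomial $\Pi$,

$$\Pi(\hat p_R)=\hat G,\qquad\|G-\Pi(p_R)\|_\infty=O(1/R).\tag{10}$$

If $p$ is odd, $\hat p_R$ is imaginary, so $-\hat p_R^{\,2}\ge0$. Lemma 1 and (10) give $\mathbb Ep_R^2=O(1/R)$. This proves (i).

If $p$ is even, $\hat p$ is real. First average $p$ over $S$ integer time translates, placed before time $-1$, and then over $R$ spatial translates. Call the result $\bar p$. For a real polynomial $\Pi$, define $G$ by $\hat G=\Pi(\hat{\bar p})^2$. In each finite ladder, Lemma 1 shows that

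$$\chi=q\psi\in\mathcal C,\qquad q=\mathbb E[G\mid\omega_0].$$

Let $G^+$ be an integer time translate of $G$ supported at positive times, and put $\epsilon=\|G-G^+\|_2$. Conditioning on the past and using the Markov property gives $\|G-\mathbb E[G^+\mid\omega_0]\|_2\le\epsilon$. Hence $\|G-q\|_2\le\epsilon$.

We also have $\chi=e^{-H'}\chi_1$ with $\chi_1=\psi\,\mathbb E[G\mid\omega_{-1}]$, and

$$\|\chi_1\|^2\le\mathbb EG^2\le\|\chi\|^2+\epsilon^2 .$$

Since $2xe^{-2x}\le1-e^{-2x}$, it follows that $\langle\chi,H'\chi\rangle\le\epsilon^2/2$.

A rotation on $r$ sites changes only boundedly many of the operators $Q_i[f]$, each by $O(r)$ in norm. The function $q$ is bounded and $\|Q_i[f]\psi\|\le C$. So the second term of $\mathcal E(\chi)$ is $O(r^2/\ell)$.

Apply Lemma 3, average over the origin, and let $\ell\to\infty$, then $R\to\infty$, then $S\to\infty$. By the mean ergodic theorem, both $G$ and $G^+$ converge to $\Pi(Y_p)^2$, where $Y_p=\mathbb E[p\mid\mathcal I]$. Thus $\epsilon\to0$, and

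$$\mathbb E\big[\Pi(Y_p)^4(\cos2\pi\bar h^r_0-c)\big]\ge0 .$$

Let $\Pi$ approximate $\max(x,0)^{1/4}$ uniformly on the range of $Y_p$, and then let $p\to y$ in $L^2$. ∎

#### 4. The stiffness vanishes

Let $F$ be an odd function of finitely many $Q_j$, with translates $F_j$. Define

$$\gamma_m=\sum_j\delta_m(h_j-F_j),\qquad y=\sum_{m\text{ at bond }0,\ \tau_m\in[0,1]}\gamma_m^2,\qquad\mathcal S(F)=\mathbb Ey .$$

We claim that under $\mathbb P$,

$$\inf_F\mathcal S(F)=0 .\tag{11}$$

Fix $F$ and put

$$\tilde h_x=\sum_kw^r_k(h_{x+k}-F_{x+k}),\qquad F'=F+\frac c{2\pi}\sin2\pi\tilde h_0 .$$

The function $F'$ is again local and odd. For a hop at bond $j$ we have $\delta_m\tilde h_x=w^r_{j-x}\gamma_m+O(r^{-2})$, and only $O(r)$ values of $x$ contribute. Therefore

$$\gamma'_m=\gamma_m(1-c\,u_j)+O(1/r),\qquad u_j=\sum_xw^r_{j-x}\cos2\pi\tilde h_x .$$

Since $|u_j|\le1$,

$$\mathcal S(F')\le(1+c^2)\mathcal S(F)-2c\,\mathbb E\sum_m\gamma_m^2\,u_0(\tau_m-)+O(1/r),\tag{12}$$

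where the sum runs over the same hops as in $y$.

By stationarity, we may average the last sum over an $S\times S$ space-time box. Within the box, replace $u_j(\tau_m-)$ by $u_0(0)$. The spatial replacement costs $O(S/r)$. The temporal replacement costs $O(\sqrt{S/r})$. This follows from (7), from $\mathcal D(u_0)=O(1/r)$ and from the $L^2$ bound on hop rates, all of which hold uniformly before the limit.

As $S\to\infty$, the box average of $y$ converges to $Y$ in $L^2$. Lemma 4(i) also gives $\tilde h_0-\bar h^r_0\to0$ in $L^2$ as $r\to\infty$. Taking $r\to\infty$ before $S\to\infty$, the expectation in (12) is therefore

$$\mathbb E[Y\cos2\pi\bar h^r_0]+o(1)\ge c\,\mathcal S(F)+o(1).$$

Thus $\mathcal S(F')\le(1-c^2)\mathcal S(F)+o(1)$, which proves (11).

#### 5. Completion of the proof

Summation by parts gives $Q_i[f]=\sum_jd_jh_j$, with $d_j=O(1/\ell)$ and $d_{j+1}-d_j=O(\ell^{-2})$. Given $\delta>0$, choose $F$ with $\mathcal S(F)\le\delta^2$, and set

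$$G=\sum_jd_j(h_j-F_j),\qquad G'=\sum_jd_jF_j .$$

For a hop at bond $j$, $\delta_mG=d_j\gamma_m+O(\ell^{-2})$. Hence

$$\operatorname{avg}_i\mathcal D(G)\le C(\delta^2+o(1))/\ell .$$

Replacing each $F_j$ by its average over $R$ sites changes $G'$ by $O(R/\ell)$. Lemma 4(i) then gives $\operatorname{avg}_i\|G'\|_2^2\to0$.

Equation (8) with $T=\ell/\delta$ now bounds the upper limit in (6) by $C\delta$. Since $\delta$ is arbitrary, Proposition 2 follows. ∎

We next convert (5) into a statement about heights. Let $D_i=\bar h^\ell_{(i+1)\ell}-\bar h^\ell_{i\ell}$ and

$$e_i^\pm=1\mp\cos2\pi\bar h^\ell_{i\ell}+\frac{D_i^2}{1+D_i^2}.$$

We have $D_i=Q_i[f_0]$ with $f_0(u)=\varphi(u-1)-\varphi(u)$. Telescoping the product (9) gives the operator inequality

$$2(1-\cos2\pi\bar h^\ell_{i\ell})\le s_0\sum_s\sigma_i^{\nu_s}[f_s]^2 ,$$

where $\sigma_i^\nu[f]$ is $Q_i[f]$ with $Q_k$ replaced by $\sigma^\nu_k$. By global SU(2) invariance, (5) holds for each component.

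Average these finitely many inequalities and close the ladder into a ring. With new $\lambda>0$ and $\kappa(\ell)\to0$, depending only on $V_0$, we obtain the upper-sign case of

$$H-E(H)\ge\frac\lambda\ell\Big(\sum_ie_i^\pm-\kappa(\ell)\frac L\ell\Big)-O(1).\tag{13}$$

The last term is bounded independently of $L$.

### B. Staggered dimerization

We show that (13) holds with the lower sign and even $\ell$ when $\alpha_a=-\alpha_b=\alpha\ne0$ and $V=t_p=\Delta=0$. The constants now depend on $\alpha$.

Up to a bounded boundary term, $H$ describes two free fermion chains. It satisfies $H-E(H)\ge2|\alpha|\mathcal N$, where $\mathcal N$ counts particles and holes above the ground state.

The twist $U=e^{2\pi i\bar h^\ell_{i\ell}}$ raises the energy by $O(1/\ell)$. The gap therefore gives $|\langle U\rangle|^2\ge1-C/(\ell|\alpha|)$. The double commutator of $D_i$ with $H$ similarly gives $\langle D_i^2\rangle\le C/(\ell|\alpha|)$.

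By particle-hole symmetry $\langle U\rangle$ is real. For large $\ell$, its sign is thus constant as $|\alpha|$ increases to 1. At $|\alpha|=1$, the dimers of one leg fit inside the window and contribute a factor tending to $1$. The dimers of the other leg straddle its ends, and the left end contributes $e^{\pm i\pi}=-1$. Hence $\langle e_i^-\rangle\to0$.

Take exponentially localized Wannier bases for the bands. Let $\Omega_i$ project onto states with no excitation in the Wannier modes within distance $\ell$ of the support of $e_i^-$.

The operator $e_i^-$ is built from an exponential and a resolvent of one-body operators. Truncating the Wannier expansions to these modes therefore changes it by $o(1)$ in norm, so $\|\Omega_ie_i^-\Omega_i\|\to0$. Since $0\le e_i^-\le3$,

$$\sum_ie_i^-\le\sum_i\big[2\Omega_ie_i^-\Omega_i+6(1-\Omega_i)\big]\le o(1)\frac L\ell+C\mathcal N .$$

This proves (13) with $\lambda=1$ for large $\ell$.

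## V. Interaction induced topological phase transition

We now return to the general Hamiltonian (1) on a ring. Let $\mathbb L^+=\mathbb Z$ and $\mathbb L^-=\mathbb Z+\frac12$. For either sign, define

$$
\begin{aligned}
m_x&=\max\{\operatorname{dist}(B_x,\mathbb L^\pm),\ \operatorname{dist}(B_{x+1},\mathbb L^\pm),\ |B_{x+1}-B_x|\},\\
\beta_x&=\min\{1,\ \max(16m_x-1,0)\}.
\end{aligned}
$$

The function $\beta_x$ depends only on the charges in blocks $x$ and $x+1$. A hop changes it by at most $C/M$.

**Proposition 5.** *There is a universal $\Lambda\geq1$ with the following property. Suppose $M\ge\Lambda$ and, for all large multiples $L$ of $4M$,*

$$E\Big(H-\frac{2\Lambda^3}M\sum_x\beta_x\Big)\ge E(H)-\frac L{2M^2}.\tag{14}$$

*Then $H$ is a Mott insulator of type $\pm$, with $E_g=\Lambda^2/M$.*

*Proof.* **Localizing the inequality.** Reflection through a bond, combined with particle-hole conjugation, preserves $H$, including the checkerboard potential. Let $\vartheta$ denote this map. The terms crossing a reflection plane are nonnegative multiples of $-O\,\vartheta(O)$ with real $O$. Hence the Gibbs state is reflection positive [15]. The function $\beta_x$ is symmetric under reflection of its double block.

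Divide the ring into an even number $N$ of equal blocks, and let $O_x$ be translates of a real, symmetric block observable. The chessboard estimate [15], at zero temperature, states that

$$E\Big(H-\sum_{x\in\mathcal X}O_x\Big)\ge E(H)-\frac{|\mathcal X|}N\Big[E(H)-E\Big(H-\sum_xO_x\Big)\Big].$$

Apply this to the double blocks with even $x$ and with odd $x$, and average. Equation (14) gives, for every set $\mathcal X$,

$$H-E(H)\ge\frac{\Lambda^3}M\sum_{x\in\mathcal X}\beta_x-\frac{|\mathcal X|}M .\tag{15}$$

**Bad points are rare.** Put $T=M/\Lambda^2$. The expansion of $e^{-nT(H-E(H))}$, evaluated in a normalized nonnegative ground vector of charge $Q$, is a positive measure on paths. Its total mass is $e^{-nT(E_Q-E(H))}$.

Continue the heights in time by counting hops. For $z=(x,k)$ with $1\le k\le n$, let $\beta_z=\beta_x(kT)$ and $\Phi_z=B_x(kT)-B_x((k-1)T)$. Call $z$ *bad* if $\beta_z=1$ or $|\Phi_z|\ge\frac14$. Then

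$$\mathbf 1_{z\text{ bad}}\le e^{-\Lambda/4}\big(e^{\Lambda\beta_z}+e^{\Lambda\Phi_z}+e^{-\Lambda\Phi_z}\big).\tag{16}$$

Consider $N'$ points in one time slab, and choose one exponential from (16) for each. The factors $e^{\pm\Lambda\Phi_z}$ multiply the hopping amplitudes. The remaining factors form an operator $e^\phi$ at the end of the slab, with $\phi=\Lambda\sum_{x\in\mathcal X}\beta_x$.

Multiply the evolving vector by $e^{\tau\phi/T}$. In the resulting generator, a hop is multiplied by $e^{\delta}$ and its reverse by $e^{-\delta}$. Here $|\delta|\le C\Lambda/M$, and $\delta$ is nonzero on at most $CMN'$ bonds. The Hermitian part contains only $\cosh\delta$. By (15), it is bounded below by

$$H-E(H)-\frac\phi T-\frac{C\Lambda^2N'}M\ge-\frac{CN'}T .$$

The weighted slab operator thus has norm at most $e^{CN'}$. Multiplying over slabs, for any set $\mathcal B$ of points,

$$\text{mass}(\text{all points of }\mathcal B\text{ are bad})\le\eta^{|\mathcal B|},\qquad\eta=3e^{C-\Lambda/4}.\tag{17}$$

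We make $\eta$ small by choosing $\Lambda$ large.

**The gap.** Label each good point by the element of $\mathbb L^\pm$ nearest to its block height. Horizontally or vertically adjacent good points have equal labels. Going once around the ring changes the heights by $Q$. So for $Q\ne0$ there is no good circuit around the ring.

By planar duality, a path of bad points, with diagonal steps allowed, must then join the first row to the last. Equation (17) gives

$$e^{-nT(E_Q-E(H))}\le\frac LM\sum_{k\ge n}(8\eta)^k .$$

Take $8\eta\le e^{-1}$ and let $n\to\infty$. Then $E_Q-E(H)\ge1/T$, and in particular $E(H)=E_0$.

**The twist.** The ground space has a basis of nonnegative vectors with disjoint supports, so it suffices to treat these. For them the path measure is a probability measure. It satisfies (17) and $\mathbb Ee^{\pm\Lambda\Phi_z}\le e^C$. Both bounds pass to limits $L\to\infty$.

By (17), all bad clusters in the plane are finite, and each point is surrounded by finitely many. The points outside these clusters and their interiors form a connected good set, with a single label $n_\infty$.

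Suppose the points $(x,0),\dots,(x,k-1)$ all miss this set. They then lie in one filled cluster that contains at least $k$ bad points. This event has probability at most $(C\eta)^k$. Sum the increments $\Phi$ up to the first point of the good set and use the Cauchy-Schwarz inequality:

$$\mathbb E\max\big(|B_x-n_\infty|-\tfrac18,\,0\big)\le C\sum_{k\ge1}(C\eta)^{k/2}\le C\sqrt\eta .$$

Averaging over $x$ gives $\pm\operatorname{Re}\langle U_n\rangle\ge\cos(\pi/4)-C\sqrt\eta\ge\frac12$. ∎

*Proof of the Theorem.* Suppose all $e_i^\pm$ in two adjacent blocks are below a small universal constant. Then all their smoothed heights lie within $\frac1{32}$ of the same element of $\mathbb L^\pm$, so $\beta_x=0$. Hence

$$\sum_x\beta_x\le C_0\sum_ie_i^\pm ,$$

where $C_0$ is independent of $K=M/\ell$.

Assume (13). Fix $K\ge2C_0\Lambda^3/\lambda$, and then take $\ell$ so large that $\lambda\kappa(\ell)K^2\le\frac18$ and $M\ge\Lambda$. For large $L$, Eq. (14) holds with $L/4M^2$ in place of $L/2M^2$. It therefore survives any change of the parameters in (1) that has norm at most $L/8M^2$.

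Starting from Sec. IV A and changing $\alpha_b$ proves (a), with $\varepsilon=1/8M^2$. Starting from Sec. IV B and changing $V$, $t_p$ and $\Delta$ proves (c).

For (b), fix $M\ge\Lambda$ and use $\sum_x\beta_x\le2\sum_jQ_j^2$. Subtracting $(4\Lambda^3/M)\sum_jQ_j^2$ replaces $V$ by $V'=V-8\Lambda^3/M$. Compare the ground state at $V'$ with the product of rung ground states. This gives $\langle\sum_jQ_j^2\rangle\le8L/V'$. Thus (14) holds when $V'\ge64\Lambda^3M$. ∎

For the staggered ladder, let $V_*(\alpha)$ be the infimum of those $V_0>0$ for which the region $V\ge V_0$, $t_p\ge0$, $\Delta\in\mathbb R$ is of type $+$.

**Corollary.** *We have $V_*(\alpha)\le V_1$ for all $\alpha$, and*

$$\lim_{\alpha\to0}V_*(\alpha)=0 .$$

*For $\alpha\ne0$, every path at $\Delta=0$ from the region in (c) to a point with $V>V_*(\alpha)$ crosses a phase transition. That is, the infinite-volume ground state cannot remain unique, continuous and uniformly gapped along the path.*

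*Proof.* The first two statements follow from (b) and (a). For the last we use Tasaki's argument [19].

Suppose the path had a uniform gap $E_*$. For a twist $U=e^{2\pi i\sum_jw_jh_j}$ with $\sum_jw_j=1$, the variational principle gives $|\langle U\rangle|^2\ge1-C\sum_jw_j^2/E_*$. Uniqueness and particle-hole symmetry make $\langle U\rangle$ real.

For slowly varying twists, its sign therefore cannot change along the path, or under linear interpolation between two profiles $w$. This contradicts the opposite signs at the endpoints. ∎

### A. Thouless charge pumping

The cycles of Ref. [2] lie in the $(t_p,\Delta)$ half-plane and encircle a point where the charge gap closes. For $V>V_*(\alpha)$, the Theorem shows that the half-plane contains no such point.

It also gives $\operatorname{Re}\langle U_n\rangle\ge\frac12$ throughout the half-plane and at every scale $n$. The polarization $(2\pi)^{-1}\arg\langle U_n\rangle$ [18] therefore stays in $[-\frac16,\frac16]$. It cannot wind along any cycle, however large. For uniform dimerization this conclusion holds for every $V>0$.

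## VI. Summary and outlook

We have proved that any rung repulsion makes the uniformly dimerized bosonic SSH ladder a trivial Mott insulator, for every dimerization, rung hopping and checkerboard potential. For staggered dimerization, we have proved that an interaction-induced transition exists at every $\alpha\ne0$. Above $V_*(\alpha)$, neither the charge-gap closing nor the pump survives at any rung hopping, and $V_*(\alpha)\to0$ as $\alpha\to0$.

The result has limits. Part (a) needs $V>0$, so the prediction of Ref. [6] at exactly $V=0$ remains unproved. We control charged excitations only. Neutral excitations may be gapless, and at $t_p=0$ bosonization predicts a competing density wave [5]. The compactness argument gives no numerical value for $E_g$ or $V_*$, and our rings have lengths that are multiples of $4M$. A quantitative version of Eq. (11) would be the first step toward determining how fast $V_*(\alpha)$ vanishes.
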